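# Codimension growth and invariants: the Bahturin–Zaicev inequality for semisimple Hopf algebras over any field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a semisimple Hopf algebra of dimension $m$ over an arbitrary field, and let $W$ be an $H$-module algebra. We prove a sharp inequality between the generating functions of the $H$-codimensions of $W$ and the codimensions of $W^H$. It implies $\exp(W)\le m^2\exp(W^H)$, which Aljadeff proved for group gradings in characteristic zero. It also shows that $(W^H)^d=0$ implies $W^{md}=0$. For gradings by an arbitrary group, we determine the best constant in the exponent inequality for every finite support.

## 1. Introduction

Algebras are associative and not necessarily unital, over an arbitrary field $F$. The codimension $c_n(W)$ is the dimension of the span of the multilinear maps $(x_1,\dots,x_n)\mapsto x_{\sigma(1)}\cdots x_{\sigma(n)}$ on $W$, where $\sigma$ runs over all permutations.

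If $W$ is a left module algebra over a Hopf algebra $H$, then $c_n^H(W)$ is defined in the same way from the maps $(h_1x_{\sigma(1)})\cdots(h_nx_{\sigma(n)})$ with $h_i\in H$. Put $c_0=c_0^H=1$ and
$$\exp(W)=\limsup_n c_n(W)^{1/n},\qquad \exp^H(W)=\limsup_n c^H_n(W)^{1/n}.$$
Clearly $\exp(W)\le\exp^H(W)$. For PI-algebras in characteristic zero and semisimple $H$, both are limits and are integers [GZ, Ka].

A grading by a finite group $G$ is the same as an action of the semisimple Hopf algebra $(FG)^*$. The invariants are then the identity component $W_1$, and the $H$-codimensions are the graded codimensions $c_n^G(W)$, with exponent $\exp^G(W)$.

### Previous results

Bahturin and Zaicev [BZ] studied gradings with finite support in characteristic zero. They made a conjecture which for a finite group reads
$$\exp(W)\le |G|^2\exp(W_1).\tag{1}$$
Aljadeff proved (1) for affine PI-algebras [A1], and then for all PI-algebras [A2], for finite $G$ in characteristic zero. For finite-dimensional algebras in the same setting, [A2] and [AG] together give $\exp^G(W)\le[G:K]^2\exp^K(W_K)$, where $K\le G$ and $W_K=\bigoplus_{g\in K}W_g$.

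These are the strongest results of this kind that I know of. The proofs rest on the classification of graded-simple algebras and, for infinite-dimensional algebras, on graded Kemer theory.

For actions, qualitative results are known. Bahturin and Linchenko [BL] proved that a finite-dimensional Hopf algebra $H$ is semisimple if and only if every $H$-module algebra with PI invariants is PI. Bergman and Isaacs [BI] proved that nilpotency passes from $W^G$ to $W$ when $G$ is a finite group of automorphisms and $|G|$ is invertible.

### New results

Define the entire functions
$$\Phi_W(z)=\sum_{n\ge0}\frac{c_n(W)\,z^{n+1}}{n!\,(n+1)!},\qquad \Phi^H_W(z)=\sum_{n\ge0}\frac{c^H_n(W)\,z^{n+1}}{n!\,(n+1)!}.$$

**Theorem A.** *Let $H$ be a semisimple Hopf algebra of dimension $m$ over any field, and let $W$ be any $H$-module algebra. For all real $z\ge0$,*
$$1+m\,\Phi^H_W(z)\le\bigl(1+\Phi_{W^H}(z)\bigr)^m .$$

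For the free $H$-module algebra of countable rank, both sides equal $e^{mz}$.

**Corollary B.** *Under the same hypotheses:*

1. $\exp(W)\le\exp^H(W)\le m^2\exp(W^H)$.
2. *If $(W^H)^d=0$, then $W^{md}=0$.*

Thus (1) holds in every characteristic. Moreover, $\exp(W)\le|G|^2\exp(W^G)$ for every finite group of automorphisms whose order is invertible in $F$. Part 2 is a linear bound in the Bergman–Isaacs theorem for algebras, with no solvability assumption on the group.

Both bounds are best possible as functions of $m$ and $d$. Grade matrices by $\deg e_{ij}=j-i\in\mathbb Z/m$. Then $M_m(F)$ in characteristic zero attains the first bound, and the strictly upper triangular $md\times md$ matrices attain the second.

For gradings we can determine the best constant for each support. Let $G$ be any group and $S$ a finite subset containing $1$. Call a finite family $(J_g)_{g\in T}$ of nonempty open subintervals of $(0,1)$, indexed by a set $T\subseteq G$, *admissible* if
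$$\inf J_g<\sup J_h\ \Longrightarrow\ g^{-1}h\in S .$$
Writing $|J|$ for length, put
$$\kappa(S)=\sup_{\text{admissible families}}\Bigl(\sum_{g\in T}|J_g|^{1/2}\Bigr)^2 .$$

**Theorem C.** *Let $W$ be a $G$-graded algebra over any field, with $W_g=0$ for $g\notin S$.*

1. $\exp(W)\le\exp^G(W)\le\kappa(S)\exp(W_1)$.
2. *For every $S$ and every field of characteristic zero, $\kappa(S)$ is the least constant $c$ such that $\exp(W)\le c\exp(W_1)$ for all such $W$.*
3. $\kappa(S)\le|S|^2$, *with equality if and only if $S$ is a subgroup.*
4. $\exp^G(W)\le[G:K]^2\exp^K(W_K)$ *for every subgroup $K$ of finite index.*

For example, in $\mathbb Z$ we have $\kappa(\{0,\dots,r\})=r+1$ and $\kappa(\{-r,\dots,r\})=(r+1)^2$.

### Method

No structure theory of PI-algebras is used for the upper bounds. We start from lexicographic reduction of monomials. This goes back to Latyshev [La] and was applied to gradings in [BGR]. For gradings, a reduced monomial is a merge of words that are essentially reduced for $W_1$, and merges can be counted as in the theory of permutation classes [CJS].

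A general Hopf action gives no such decomposition. We replace the count by a differential inequality, Proposition 4. It was suggested by the Golden–Thompson trace inequality, and it is proved over any field using Harder–Narasimhan filtrations of filtered spaces (compare [FW]).

Sections 2–5 prove Theorem A and Corollary B. Section 6 proves Theorem C and does not depend on Sections 3–5.

## 2. Normal words

A *word* is a finite sequence of distinct positive integers, called letters. For two words on the same set of letters, write $v<u$ if $v$ has the smaller letter at the last position where they differ.

A word $u=u_1\cdots u_k$ is *normal* for an algebra if $x_{u_1}\cdots x_{u_k}$, as a function on that algebra, is not a linear combination of the monomials of smaller words. The empty word is normal. The number of normal words on a given set of $k$ letters is the $k$th codimension.

Call a word *good* if it is empty, or if deleting its first letter leaves a word that is normal for $W^H$.

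For a word $u$ of length $n\ge1$, define a linear map $\mu_u$ from $H^{\otimes n}$ to multilinear functions on $W$ by
$$\mu_u(h_1\otimes\dots\otimes h_n)=(h_1x_{u_1})\cdots(h_nx_{u_n}).$$
Put $R_u=\mu_u^{-1}\bigl(\sum_{v<u}\operatorname{im}\mu_v\bigr)$. For the empty word put $R_u=0\subset F$. Summing over the words on a fixed set of $n$ letters gives
$$\sum_u\operatorname{codim}R_u=c_n^H(W).\tag{2}$$
We regard $H^{\otimes n}$ as a left module through the coproduct.

**Lemma 1.** *Let $0\le j_0<\dots<j_k\le n$, and suppose that $u_{j_1}\cdots u_{j_k}$ is not normal for $W^H$. Then $R_u$ contains*
$$H^{\otimes j_0}\otimes\bigl(H^{\otimes(j_1-j_0)}\bigr)^H\otimes\dots\otimes\bigl(H^{\otimes(j_k-j_{k-1})}\bigr)^H\otimes H^{\otimes(n-j_k)} .$$

*Proof.* The map $\mu_u$ sends a tensor product of elements of these factors to a product $p\,y_1\cdots y_k\,q$, where $p$ or $q$ may be absent. Here $y_i$ involves the positions $j_{i-1}+1,\dots,j_i$. It takes values in $W^H$, because it comes from an invariant tensor.

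By hypothesis, $y_1\cdots y_k$ is a linear combination of products $y_{\pi(1)}\cdots y_{\pi(k)}$ with
$$u_{j_{\pi(1)}}\cdots u_{j_{\pi(k)}}<u_{j_1}\cdots u_{j_k}.$$
Each $p\,y_{\pi(1)}\cdots y_{\pi(k)}\,q$ lies in $\operatorname{im}\mu_v$, where $v$ is obtained from $u$ by permuting the blocks.

Let $i$ be the largest index with $\pi(i)\ne i$. Then $v$ and $u$ agree after position $j_i$. At that position $v$ has the letter $u_{j_{\pi(i)}}<u_{j_i}$. Hence $v<u$. ∎

## 3. Filtered vector spaces

In Sections 3 and 4 all vector spaces are finite-dimensional.

A *filtration* $A$ of $X$ is a family $A^t=\operatorname{span}\{e_i:\alpha_i\ge t\}$, $t\in\mathbb R$, for some basis $(e_i)$ and real *weights* $\alpha_i$. Such a basis is called *adapted*. It is standard that subspaces and quotients inherit filtrations, and that any two filtrations have a common adapted basis.

The degree $\deg_AX$ is the sum of the weights. For a subspace $L$ and all large $c$,
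$$\deg_AL=-c\dim L+\int_{-c}^\infty\dim(L\cap A^t)\,dt.\tag{3}$$
It follows that degree is additive in short exact sequences, and that
$$\deg_A(L+L')+\deg_A(L\cap L')\ge\deg_AL+\deg_AL'.\tag{4}$$

Given a chain $0=X_0\subseteq\dots\subseteq X_r=X$, let $\operatorname{gr}_jL$ be the image of $L\cap X_j$ in $X_j/X_{j-1}$, filtered as a subspace of that quotient. Since $\operatorname{gr}_j(L\cap A^t)\subseteq\operatorname{gr}_jL\cap\operatorname{gr}_jA^t$, formula (3) gives
$$\deg_AL\le\sum_j\deg_A\operatorname{gr}_jL.\tag{5}$$

For two filtrations $A,B$, with weights $\alpha_i,\beta_i$ in a common adapted basis, put
$$\tau_{A,B}(X)=\sum_ie^{\beta_i-\alpha_i}=\iint_{\mathbb R^2} e^{t-s}\bigl(\dim B^t-\dim(B^t\cap A^s)\bigr)\,ds\,dt.\tag{6}$$
The two expressions agree because the difference of dimensions counts the $i$ with $\beta_i\ge t$ and $\alpha_i<s$. In particular $\tau$ does not depend on the basis.

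Fix a common adapted basis. A set $P$ of indices is a *pivot set* for a subspace $L$ if the coordinate projection $L\to X_P=\operatorname{span}\{e_i:i\in P\}$ is bijective. It is *$A$-minimal* if it minimizes $\sum_{i\in P}\alpha_i$ among the pivot sets for $L$.

**Lemma 2.** *Let $P$ be an $A$-minimal pivot set for $L\subseteq X$. Then:*

1. $\deg_AL=\sum_{i\in P}\alpha_i$ *and* $\deg_BL\le\sum_{i\in P}\beta_i$.
2. $\tau_{A,B}(L)\le\sum_{i\in P}e^{\beta_i-\alpha_i}$.
3. $\tau_{A,B}(L)+\tau_{A,B}(X/L)\le\tau_{A,B}(X)$.

*Proof.* (1) For any pivot set $P'$, the projection embeds $L\cap A^t$ in $X_{P'}\cap A^t$. So $\deg_AL\le\sum_{i\in P'}\alpha_i$ by (3), and likewise for $B$.

To get equality for $A$, run through the coordinate functionals in order of increasing $\alpha_i$. Keep each one whose restriction to $L$ is independent of those already kept. This gives a pivot set $P'$. The kept functionals with $\alpha_i<t$ cut out $L\cap A^t$ in $L$, so $\dim(L\cap A^t)=\dim(X_{P'}\cap A^t)$ for all $t$. Hence the minimum equals $\deg_AL$.

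(2) By part 1 and (3), the projection maps $L\cap A^s$ onto $X_P\cap A^s$ for every $s$. It maps $L\cap B^t$ into $X_P\cap B^t$. The difference of dimensions in (6) equals $\dim\bigl((B^t+A^s)/A^s\bigr)$, so it is no larger for $L$ than for $X_P$.

(3) The number $\dim B^t$ is the sum of the corresponding numbers for $L$ and $X/L$. The number $\dim(B^t\cap A^s)$ is at most the corresponding sum, because the image of an intersection lies in the intersection of the images. Now use (6). ∎

## 4. A differential inequality

We use the following standard facts about the semisimple Hopf algebra $H$ (see [Mo, Chapters 1–3]).

- There is a central idempotent $\Lambda\in H$ with $h\Lambda=\varepsilon(h)\Lambda$ for all $h$ and $\varepsilon(\Lambda)=1$. It projects every module onto its invariants.
- The tensor product of the regular module with a module $M$, in either order, is free of rank $\dim M$.

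In this section, *module* means finite-dimensional right $H$-module. Let $V=H^*$ be the dual of the left regular module, so that $(\xi h)(x)=\xi(hx)$. Since $\Lambda$ has rank one on $H$, dualizing the second fact gives
$$\dim\,(M\otimes V)\Lambda=\dim\,(V\otimes M)\Lambda=\dim M\tag{7}$$
for every module $M$.

Let $U$ be a module and let $A$ be a filtration of $V\otimes U$ by submodules. For a subspace $L\subseteq U$ and $s\in\mathbb R$, put
$$f_s(L)=\deg_A(V\otimes L)-s\dim L .$$
Define
$$\varphi_A(s)=\max_Lf_s(L),\qquad Z(U,A)=\int_{\mathbb R}\varphi_A(s)\,e^s\,ds,$$
where the maximum is over all subspaces of $U$. Only finitely many degrees occur. So $\varphi_A$ is nonnegative, continuous, piecewise linear with finitely many pieces, and zero for large $s$. In particular the integral converges. We will often use
$$\int_{\mathbb R}(c-s)_+\,e^s\,ds=e^c,\qquad\text{where } x_+=\max(x,0).\tag{8}$$
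For a vector space $E$, we also write $A$ for the filtration $A^t\otimes E$ of $V\otimes U\otimes E$.

**Lemma 3.**

1. *For each $s$ there is a largest subspace $L_s$ maximizing $f_s$, and it is a submodule.*
2. *There are submodules $0=U_0\subset\dots\subset U_r=U$ and numbers $\infty=t_0>t_1>\dots>t_r>t_{r+1}=-\infty$ such that $L_s=U_j$ for $t_{j+1}<s\le t_j$.*
3. *For $1\le j\le r$, every vector space $E$ and every subspace $L\subseteq(U_j/U_{j-1})\otimes E$, we have $\deg_A(V\otimes L)\le t_j\dim L$.*

*Proof.* (1) By (4), the sum of two maximizers is a maximizer. So $L_s$ exists.

Next we claim that for every vector space $E$ and every subspace $L\subseteq U\otimes E$,
$$f_s(L)\le\varphi_A(s)\dim E,\quad\text{and equality implies }L\subseteq L_s\otimes E.\tag{9}$$
A complete flag in $E$ gives a chain in $U\otimes E$ whose quotients are copies of $U$. By (5), $f_s(L)\le\sum_jf_s(\operatorname{gr}_jL)$, which gives the inequality.

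If equality holds, every $\operatorname{gr}_jL$ is a maximizer and so lies in $L_s$. The last of these is $(\mathrm{id}\otimes\eta)(L)$, where $\eta$ is a functional defining the hyperplane of the flag. Since the flag is arbitrary, $L\subseteq L_s\otimes E$. This proves (9).

Now take $E=H^*$, and identify $M\otimes E$ with $\operatorname{Hom}_F(H,M)$. For a module $M$, define an operator $\theta_M$ on $M\otimes E$ by
$$(\theta_M\psi)(h)=\sum\psi(h_{(1)})\,h_{(2)} .$$
It is invertible: the inverse is given by the same formula with the antipode applied to $h_{(2)}$.

On $V\otimes U\otimes E$, coassociativity gives $\theta_{V\otimes U}=\theta_U\circ\theta_V$, where each operator on the right acts as the identity on the remaining factor. Since $\theta_V$ maps $V\otimes L_s\otimes E$ onto itself,
$$\theta_{V\otimes U}(V\otimes L_s\otimes E)=V\otimes\theta_U(L_s\otimes E).$$
The automorphism $\theta_{V\otimes U}$ preserves every $A^t\otimes E$, because $A^t$ is a submodule. Hence
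$$f_s\bigl(\theta_U(L_s\otimes E)\bigr)=f_s(L_s\otimes E)=\varphi_A(s)\dim E .$$
By (9), $\theta_U(L_s\otimes E)\subseteq L_s\otimes E$. For $x\in L_s$, the element $\theta_U(x\otimes\varepsilon)$ is the map $h\mapsto xh$. Therefore $xH\subseteq L_s$.

(2) If $s<s'$, then (4) gives
$$f_s(L_s+L_{s'})-f_s(L_s)\ \ge\ f_s(L_{s'})-f_s(L_s\cap L_{s'})\ \ge\ f_{s'}(L_{s'})-f_{s'}(L_s\cap L_{s'})\ \ge\ 0 .$$
So $L_{s'}\subseteq L_s$. Also $L_s=0$ for $s\gg0$ and $L_s=U$ for $s\ll0$.

The family is constant immediately to the left of any given $s$. By continuity this constant value maximizes $f_s$. It contains $L_s$, and hence equals $L_s$. This proves part 2.

(3) By continuity, $U_{j-1}$ maximizes $f_{t_j}$. By additivity of degree, the function $\varphi$ of the quotient $U_j/U_{j-1}$ therefore vanishes at $t_j$. Apply (9) to this quotient. ∎

Now fix a decomposition $V\otimes U=\bigoplus_iX_i$ into submodules. For a vector $a=(a_i)$ of positive reals, write $Z(a)=Z(U,A)$, where $A$ gives $X_i$ the weight $\log a_i$. This function has two elementary properties.

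**(Z1)** $Z(a)$ is nondecreasing in each $a_i$, and $Z(ca)=c^mZ(a)$ for $c>0$. Consequently $Z$ is continuous.

Monotonicity follows from (3). Scaling $a$ by $c$ replaces $\varphi_A(s)$ with $\varphi_A(s-m\log c)$.

**(Z2)** If $L\subseteq U$ is a subspace with $V\otimes L\subseteq\bigoplus_{a_i\ge1}X_i$, then $Z(a)\ge\dim L$.

Indeed, $\varphi_A(s)\ge(-s)_+\dim L$, and (8) applies.

For positive vectors $a,b$, let $C$ be the filtration of $V\otimes(U\otimes V)$ that gives

- the weight $\log a_i$ to $(X_i\otimes V)(1-\Lambda)$, and
- the weight $\log b_i$ to $(X_i\otimes V)\Lambda$.

These summands are submodules because $\Lambda$ is central. Put $Z^+(a,b)=Z(U\otimes V,C)$.

**Proposition 4.** *For positive vectors $a,b^1,\dots,b^p$,*
$$\liminf_{\lambda\downarrow0}\frac{Z\bigl(a+\lambda\sum_kb^k\bigr)-Z(a)}{\lambda}\ \ge\ \sum_{k=1}^pZ^+(a,b^k).$$

*Proof.* We may assume $U\neq0$. Let $A$ be the filtration defined by $a$, and take $L_s$, $U_j$, $t_j$ from Lemma 3.

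**Step 1.** Let $B$ be the filtration of $V\otimes U$ defined by a positive vector $b$. We show that
$$Z^+(a,b)\le\int_{\mathbb R}\tau_{A,B}(V\otimes L_s)\,e^s\,ds.\tag{10}$$

Put $\bar U_j=U_j/U_{j-1}$ and $\bar X_j=V\otimes\bar U_j$. Both $A$ and $B$ induce filtrations of $\bar X_j$ by submodules. By definition,
$$C^t=(A^t\otimes V)(1-\Lambda)\oplus(B^t\otimes V)\Lambda .$$
The functors $M\mapsto(M\otimes V)\Lambda$ and $M\mapsto(M\otimes V)(1-\Lambda)$ are exact, so they preserve intersections and images of submodules. Hence the same formula describes the filtration that $C$ induces on $\bar X_j\otimes V$.

Let $\varphi_j$ be the function $\varphi$ of the module $\bar U_j\otimes V$ with this induced filtration. Applying (5) to the chain $V\otimes U_j\otimes V$ gives $\varphi_C\le\sum_j\varphi_j$.

Fix $j$ and put $Y=(\bar X_j\otimes V)\Lambda$. Choose a basis of $Y$ adapted to the filtrations induced by $A$ and $B$, with weights $\alpha_\nu$ and $\beta_\nu$.

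By Lemma 3(1), the maximum $\varphi_j(s)$ is attained at a submodule $L\subseteq\bar U_j\otimes V$. Then $M=V\otimes L$ is a submodule, so $M=M\Lambda\oplus M(1-\Lambda)$. This decomposition is compatible with every filtration by submodules. The filtration $C$ agrees with $B$ on the first summand and with $A$ on the second. Therefore
$$\deg_CM=\deg_AM+\deg_B(M\Lambda)-\deg_A(M\Lambda).$$

By Lemma 3(3), $\deg_AM\le t_j\dim L$. By (7), the subspace $M\Lambda\subseteq Y$ has dimension $\dim L$. Take an $A$-minimal pivot set $P$ for it, so that $|P|=\dim L$. Lemma 2(1) gives
$$\varphi_j(s)=\deg_CM-s\dim L\le\sum_{\nu\in P}(t_j+\beta_\nu-\alpha_\nu-s)\le\sum_\nu(t_j+\beta_\nu-\alpha_\nu-s)_+ .$$
Integrating with (8), we obtain $\int\varphi_j(s)e^s\,ds\le e^{t_j}\tau_{A,B}(Y)$.

The functor $M\mapsto(M\otimes V)\Lambda$ is exact, and it preserves dimensions by (7). So (6) gives $\tau_{A,B}(Y)=\tau_{A,B}(\bar X_j)$. Summing over $j$,
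$$Z^+(a,b)\le\sum_{j=1}^re^{t_j}\tau_{A,B}(\bar X_j)=\int_{\mathbb R}\ \sum_{j\ge1:\ t_j\ge s}\tau_{A,B}(\bar X_j)\,e^s\,ds .$$
The $\bar X_j$ with $t_j\ge s$ are the successive quotients of a chain in $V\otimes L_s$. So Lemma 2(3) gives (10).

**Step 2.** Let $B_k$ and $D_\lambda$ be the filtrations defined by $b^k$ and by $a+\lambda\sum_kb^k$. Choose a basis of each $X_i$. Their union is adapted to all these filtrations. Write $a_\nu$ and $b^k_\nu$ for the entries belonging to the summand that contains the $\nu$th basis vector.

Fix a subspace $M\subseteq V\otimes U$. It has finitely many pivot sets, so for small $\lambda$ every $D_\lambda$-minimal pivot set $P$ is also $A$-minimal. By Lemma 2(1) and 2(2),
$$\deg_{D_\lambda}M-\deg_AM=\sum_{\nu\in P}\log\Bigl(1+\lambda\sum_k\frac{b^k_\nu}{a_\nu}\Bigr)\ge\lambda\sum_k\tau_{A,B_k}(M)-O(\lambda^2).$$

Apply this to the finitely many subspaces $V\otimes U_j$, and use $L_s$ as a candidate in the maximum defining $\varphi_{D_\lambda}(s)$. Uniformly for $s\le t_1$, we get
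$$\varphi_{D_\lambda}(s)-\varphi_A(s)\ge\lambda\sum_k\tau_{A,B_k}(V\otimes L_s)-O(\lambda^2).$$
For $s>t_1$ the same inequality holds without the error term, since $L_s=0$ and $\varphi_A(s)=0$. Multiply by $e^s$, integrate, and apply (10) to each $b^k$. ∎

## 5. Proofs of Theorem A and Corollary B

### An inequality for weighted words

Number the factors of $V\otimes V^{\otimes\ell}$ as $0,1,\dots,\ell$. For $1\le j\le\ell$, let $Q_j$ act as $\Lambda$ on the tensor product of the factors $0,\dots,j$, and as the identity on the others.

Since $\Lambda$ is central, for $i\le j$ the operator $Q_i$ comes from a module endomorphism of the product of the factors $0,\dots,j$. So the $Q_j$ are commuting idempotent module endomorphisms.

For $I\subseteq\{1,\dots,\ell\}$, let $X_{\ell,I}$ be the image of $\prod_{j\in I}Q_j\prod_{j\notin I}(1-Q_j)$. Then $V\otimes V^{\otimes\ell}=\bigoplus_IX_{\ell,I}$, and
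$$X_{\ell+1,I}=(X_{\ell,I}\otimes V)(1-\Lambda),\qquad X_{\ell+1,I\cup\{\ell+1\}}=(X_{\ell,I}\otimes V)\Lambda.\tag{11}$$

Fix $N$ and consider only words with letters in $\{1,\dots,N\}$. Let $w$ be a positive function on these words. For a word $u$ of length $|u|=\ell$, let $u_I$ be its subword in the positions $I$. Let $Z_u(w)$ be the number $Z(a)$ for $U=V^{\otimes\ell}$, the decomposition above, and $a_I=w(u_I)$. By (8), $Z_\varnothing(w)=w(\varnothing)^m$.

**Lemma 5.** *For all $t\ge0$,*
$$\sum_u\frac{t^{|u|}}{|u|!}\,Z_u(w)\le\Bigl(\sum_u\frac{t^{|u|}}{|u|!}\,w(u)\Bigr)^m .$$

*Proof.* Put $(\partial w)(v)=\sum_{x\notin v}w(vx)$ and $w_t=\sum_kt^k\partial^kw/k!$. This is a finite sum, and $w_{t+\lambda}\ge w_t+\lambda\,\partial w_t$ for $t,\lambda\ge0$.

Fix a word $u$. Put $a_I=w_t(u_I)$, and for each letter $x\notin u$ put $b^x_I=w_t(u_Ix)$. Then
$$w_{t+\lambda}(u_I)\ge a_I+\lambda\sum_{x\notin u}b^x_I ,$$
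and $Z^+(a,b^x)=Z_{ux}(w_t)$ by (11).

Let $\Psi_\ell(t)=\sum_{|u|=\ell}Z_u(w_t)$, so that $\Psi_{N+1}=0$. By (Z1) and Proposition 4, each $\Psi_\ell$ is continuous, and its lower right Dini derivative is at least $\Psi_{\ell+1}$. A continuous function with nonnegative lower right Dini derivative is nondecreasing. Hence
$$\Psi_\ell(t)\ge\Psi_\ell(0)+\int_0^t\Psi_{\ell+1}(s)\,ds .$$
Iterating gives $\Psi_0(t)\ge\sum_\ell\Psi_\ell(0)\,t^\ell/\ell!$. Finally, $\Psi_0(t)=w_t(\varnothing)^m$ and $w_t(\varnothing)=\sum_ut^{|u|}w(u)/|u|!$. ∎

### Proof of Theorem A

Let $w=1$ on good words and $w=\delta>0$ on all other words. We claim that for every word $yu$ with first letter $y$,
$$Z_{yu}(w)\ge m\operatorname{codim}R_u.\tag{12}$$

Let $n=|u|$, and let $R_u^\perp\subseteq V^{\otimes n}$ be the annihilator of $R_u$. Put $L=V\otimes R_u^\perp\subseteq V^{\otimes(n+1)}$, which has dimension $m\operatorname{codim}R_u$. By (Z2), it suffices to show that $V\otimes L$ has zero projection to $X_{n+1,I}$ whenever $(yu)_I$ is not good.

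For such $I$, write $I=\{j_0+1,\dots,j_k+1\}$ with $0\le j_0<\dots<j_k\le n$. Then $k\ge1$, and $u_{j_1}\cdots u_{j_k}$ is not normal for $W^H$.

The transposes of the $Q_j$ are commuting projections of $H^{\otimes(n+2)}$. The image of their product over $j\in I$ is the intersection of their images. If $H$ acts trivially on $M$, then $(M\otimes M')^H=M\otimes(M')^H$. So this intersection is
$$\bigl(H^{\otimes(j_0+2)}\bigr)^H\otimes\bigl(H^{\otimes(j_1-j_0)}\bigr)^H\otimes\dots\otimes\bigl(H^{\otimes(j_k-j_{k-1})}\bigr)^H\otimes H^{\otimes(n-j_k)} .$$
By Lemma 1, it lies in $H\otimes H\otimes R_u$. Hence $\prod_{j\in I}Q_j$ annihilates $V\otimes V\otimes R_u^\perp=V\otimes L$. This proves (12).

By (2) and (12), the sum of $Z_v(w)$ over the words $v$ of length $n+1$ is at least $(n+1)\binom N{n+1}\,m\,c_n^H(W)$. The number of good words of length $n+1$ is $(n+1)\binom N{n+1}c_n(W^H)$. Substitute these in Lemma 5 and let $\delta\to0$:
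$$1+m\sum_{n\ge0}\binom N{n+1}\frac{c_n^H(W)\,t^{n+1}}{n!}\le\Bigl(1+\sum_{n\ge0}\binom N{n+1}\frac{c_n(W^H)\,t^{n+1}}{n!}\Bigr)^m .$$
Put $t=z/N$ and let $N\to\infty$. The numbers $\binom N{n+1}N^{-n-1}$ increase to $1/(n+1)!$, so monotone convergence gives the theorem. ∎

### Proof of Corollary B

(1) We may assume that $\exp(W^H)$ is finite. Take $q>0$ with $q^2>\exp(W^H)$. Choose $c\ge1$ with $k\,c_{k-1}(W^H)\le c\,q^{2k}$ for all $k\ge1$. Then
$$1+\Phi_{W^H}(z)\le c\sum_{k\ge0}\frac{(q\sqrt z)^{2k}}{k!^2}\le c\,e^{2q\sqrt z}.$$
Theorem A gives $c^H_{k-1}(W)\,z^k/k!^2\le c^me^{2mq\sqrt z}$. Choose $\sqrt z=k/(mq)$ and use $k!\le e\sqrt k\,(k/e)^k$. This yields
$$c^H_{k-1}(W)\le c^me^2\,k\,(mq)^{2k}.$$
Thus $\exp^H(W)\le m^2q^2$. Now let $q^2$ decrease to $\exp(W^H)$.

(2) If $(W^H)^d=0$, the right side in Theorem A is a polynomial of degree at most $md$. The left side has nonnegative coefficients. Letting $z\to\infty$ shows that its coefficient of $z^{md+1}$ is zero. So $c^H_{md}(W)=0$, which means $W^{md}=0$. ∎

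## 6. Proof of Theorem C

A *labelled word* is a word with a degree in $G$ attached to each letter. Its monomial is regarded as a function of homogeneous elements of those degrees. It is *normal* if this function is not a linear combination of the monomials of smaller rearrangements, each letter keeping its degree.

The graded codimension $c_n^G(W)$ is the sum, over all assignments of degrees to $1,\dots,n$, of the dimension of the span of the monomials. So it equals the number of normal labelled words on $\{1,\dots,n\}$. Also $c_n(W)\le c_n^G(W)$.

For a normal labelled word $u$ of length $n$, let $p_j$ be the product of its first $j$ degrees, with $p_0=1$.

**Lemma 6.**

1. $p_i^{-1}p_j\in S$ *for* $0\le i\le j\le n$.
2. *Let $K\le G$, and let $j_0<\dots<j_k$ satisfy $p_{j_0}K=\dots=p_{j_k}K$. Then $u_{j_1}\cdots u_{j_k}$, with $u_{j_i}$ given the degree $p_{j_{i-1}}^{-1}p_{j_i}$, is normal for the $K$-graded algebra $W_K$.*

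*Proof.* Part 1 holds because a normal monomial is nonzero and $1\in S$. For part 2, the block in positions $j_{i-1}+1,\dots,j_i$ has degree $p_{j_{i-1}}^{-1}p_{j_i}\in K$. If the indicated word were not normal, we could substitute these blocks into the corresponding graded identity of $W_K$. Exactly as in Lemma 1, this would express the monomial of $u$ through smaller ones. ∎

### Part 1

Assume that $\exp(W_1)$ is finite, and put $d=|S|$. Take $a>\exp(W_1)$, and choose $c\ge1$ with $k\,c_{k-1}(W_1)\le c\,a^k$ for all $k\ge1$.

Given a normal labelled word on $\{1,\dots,n\}$, put $T=\{p_1,\dots,p_n\}\subseteq S$. For $g\in T$, let $n_g$ be the number of positions $j\ge1$ with $p_j=g$. Let $i_g$ and $l_g$ be the first and last such positions. By Lemma 6(1), the intervals
$$J_g=\Bigl(\frac{i_g-1}n,\ \frac{l_g}n\Bigr)$$
form an admissible family, since $\inf J_g<\sup J_h$ means $i_g\le l_h$.

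There are at most $(n+1)^{3d}$ choices of the data $(T,n_g,i_g,l_g)$. Fix one, and put $M=n!/\prod_gn_g!$.

We first count the sequences $(p_1,\dots,p_n)$ with these data. Form the $n\times n$ matrix that has, for each $g$, exactly $n_g$ rows equal to the indicator vector of $\{i_g,\dots,l_g\}$. The number of sequences, multiplied by $\prod_gn_g!$, is at most the permanent of this matrix.

Bregman's theorem [Br] states that a $0/1$ matrix with positive row sums $r_i$ has permanent at most $\prod_i(r_i!)^{1/r_i}$. Our row sums are $r_g=n|J_g|\ge n_g$. Using $(r/e)^r\le r!\le er(r/e)^r$, the permanent is at most
$$(en)^d\,(n/e)^n\prod_g|J_g|^{n_g}\le(en)^d\,n!\prod_g|J_g|^{n_g}.$$
So there are at most $(en)^dM\prod_g|J_g|^{n_g}$ sequences.

Now fix the sequence. It determines the degree at each position, so the labelled word is determined by its subwords on the sets $\{j\ge1:p_j=g\}$. By Lemma 6(2) with $K=\{1\}$, each subword becomes normal for $W_1$ after its first letter is deleted. There are $M$ ways to distribute the letters among the subwords. The number of possible words is therefore at most
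$$M\prod_gn_g\,c_{n_g-1}(W_1)\le c^dMa^n .$$

By the multinomial theorem,
$$M^2\prod_g|J_g|^{n_g}\le\Bigl(\sum_g|J_g|^{1/2}\Bigr)^{2n}\le\kappa(S)^n .$$
Altogether $c_n^G(W)\le(n+1)^{3d}(cen)^d\,(\kappa(S)a)^n$. Take $n$th roots and let $a$ decrease to $\exp(W_1)$.

### Part 2

In characteristic zero, the algebra of block upper triangular matrices with diagonal blocks of sizes $d_1,\dots,d_k$ has exponent $\sum_id_i^2$. The exponent of a finite direct product is the maximum of the exponents of its factors. Both facts are in [GZ].

Take a nonempty admissible family $(J_g)$. Its endpoints cut $(0,1)$ into open intervals $E_1,\dots,E_k$, listed from left to right. For large $q$, put
$$n_{ig}=\begin{cases}\bigl\lfloor q\sqrt{|E_i|/|J_g|}\bigr\rfloor&\text{if }E_i\subseteq J_g,\\[2pt] 0&\text{otherwise,}\end{cases}\qquad\qquad d_i=\sum_gn_{ig}.$$
Let $W$ be the block upper triangular algebra with block sizes $d_i$, omitting empty blocks. In block $i$, give the label $g$ to $n_{ig}$ of the indices. Give a matrix unit the degree $g^{-1}h$ if its row has label $g$ and its column has label $h$.

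If such a matrix unit lies in $W$, then $E_i\subseteq J_g$ and $E_j\subseteq J_h$ for some $i\le j$. Admissibility gives $g^{-1}h\in S$, so the grading is supported in $S$.

The algebra $W_1$ is the direct product over $g$ of the block upper triangular algebras with block sizes $(n_{ig})_i$. Hence $\exp(W_1)=\max_g\sum_in_{ig}^2\le q^2$. On the other hand, $\sum_i|E_i|=1$, so the Cauchy–Schwarz inequality gives
$$\exp(W)^{1/2}=\Bigl(\sum_id_i^2\Bigr)^{1/2}\ge\sum_i|E_i|^{1/2}d_i=q\sum_g|J_g|^{1/2}-O(1).$$
Let $q\to\infty$ and take the supremum over admissible families. No constant smaller than $\kappa(S)$ can work.

### Part 3

In an admissible family, choose $g$ with $\inf J_g$ least. Then $g^{-1}T\subseteq S$, so $|T|\le|S|$ and $\kappa(S)\le|S|^2$. If $S$ is a subgroup, the choice $T=S$ and $J_g=(0,1)$ gives equality.

Conversely, suppose $\kappa(S)=|S|^2$. Choose an admissible family with $\sum_g|J_g|^{1/2}>|S|-\frac14$. Then $|T|=|S|$ and every $|J_g|>\frac12$. Any two of the intervals overlap, so $T^{-1}T\subseteq S$. Hence $S=g^{-1}T$ for each $g\in T$, and $S^{-1}S=T^{-1}T\subseteq S$. So $S$ is a subgroup.

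### Part 4

Let $r=[G:K]$. We may assume that $\exp^K(W_K)$ is finite, and we take $a>\exp^K(W_K)$. Colour each position $j\ge1$ of a normal labelled word by the coset $p_jK$.

Fix the sizes $n_1,\dots,n_r$ of the colour classes, and put $M=n!/\prod_in_i!$. There are $M$ ways to distribute the positions among the colours, and $M$ ways to distribute the letters.

On a nonempty class, all the letters and all the $p_j$ are determined by the first letter, the first $p_j\in S$, and the normal labelled word of Lemma 6(2). This gives at most $|S|\,n_i\,c^K_{n_i-1}(W_K)=O(a^{n_i})$ choices for that class.

Summing over the class sizes, and using $\sum M^2\le(\sum M)^2=r^{2n}$, we obtain $c_n^G(W)=O\bigl((r^2a)^n\bigr)$. Letting $a$ decrease to $\exp^K(W_K)$ completes the proof of Theorem C. ∎
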